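\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{theoremN}{Theorem}
\renewcommand{\thetheoremN}{\Alph{theoremN}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remarks}[lemma]{Remarks}
\newtheorem{conventions}[lemma]{Conventions}
\numberwithin{equation}{section}

\newcommand\bC{{\mathbb C}}
\newcommand\bG{{\mathbb G}}
\newcommand\bH{{\mathbb H}}
\newcommand\bK{{\mathbb K}}
\newcommand\bN{{\mathbb N}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bS{{\mathbb S}}
\newcommand\bU{{\mathbb U}}
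\newcommand\bZ{{\mathbb Z}}
\newcommand\cC{{\mathcal C}}
\newcommand\fu{{\mathfrak u}}
\newcommand\dd{\,\mathrm{d}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\evol}{evol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}

\title{Locally compact and other topological subgroups of infinite-dimensional Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We (a) determine exactly which locally compact groups are subgroups of connected regular Lie groups, finding that every second countable one is a closed subgroup of a regular Fr\'echet--Lie group while some others lie in no regular Lie group; (b) characterize arbitrary topological subgroups of connected regular Lie groups subject to a uniformity condition on the adjoint action, obtaining a class that contains all abelian, SIN and $k_\omega$ groups; (c) identify the second countable subgroups of Lie groups modeled on (DF)-spaces as the locally SIN ones, and the closed subgroups of connected Lie groups modeled on Silva spaces as the $k_\omega$ groups with metrizable compact subsets; and (d) prove that the infinite symmetric group has no non-trivial continuous morphism into any Lie group.
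\end{abstract}

\section*{Introduction}

By \cite[Theorem A]{chi}, which extends a theorem of Shtern \cite{sht} on norm-continuous representations, a locally compact group can map to a locally exponential Lie group only by way of a finite-dimensional Lie quotient. Every such morphism defined on $SL_2(\bQ_p)$, for instance, is trivial. What happens without local exponentiality is the subject of Neeb's {\it Locally Compact Subgroup Problem} \cite[Introduction, (FP9)]{neeb}, which asks when the locally compact subgroups of a Lie group are Lie. The results recorded in \cite{neeb} are affirmative and concern special classes of ambient groups. In a related direction, \cite{hn} determines which pro-Lie groups are themselves Lie.

Behind these results lies the question of which topological groups occur inside Lie groups at all. We answer it for several classes. Lie groups are modeled on locally convex spaces, and {\it regular} is meant in the sense of Milnor \cite{mil}. Regularity is the standard hypothesis of the theory \cite{gn}, and was only recently shown not to follow from completeness of the model space \cite{hs}.

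The answers depend on how uniformly a group acts on itself by conjugation. Call a subset of a topological group $\bG$ {\it balanced} if the inner automorphisms it defines are equicontinuous at $1$, and call $\bG$ {\it $\sigma$-balanced} if it is a countable union of balanced sets. Compact sets are balanced, so $\sigma$-compact groups are $\sigma$-balanced. Theorem \ref{th:lc} gives the full answer for locally compact groups:

\begin{theoremN}\label{thn:lc}
A locally compact group $\bG$ is a closed subgroup of a connected regular Lie group if and only if it has arbitrarily small compact normal subgroups $\bK$ with $\bG/\bK$ $\sigma$-balanced.

In particular, every second countable locally compact group is a closed subgroup of a regular Lie group, which can be chosen complex and biholomorphic to a separable Fr\'echet space.
\end{theoremN}

So $p$-adic and adelic groups and automorphism groups of locally finite trees all lie in regular Fr\'echet--Lie groups. A weak form of the factorization theorem does survive, in that the quotients $\bG/\bK$ can be taken metrizable. It follows that some locally compact groups lie in no regular Lie group, connected or not (Example \ref{ex:none}).

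To go beyond local compactness, consider the adjoint action of a connected Lie group $\bU$. Given a continuous seminorm $p$ on the Lie algebra and $n\ge 1$, there is always an identity neighborhood $V$ for which $\sup_{x\in V^n}p\circ\Ad_x$ is a continuous seminorm. We call $\bU$ {\it $\Ad$-uniform} if $V$ can be chosen independently of $n$. This holds for connected Banach--Lie groups and abelian Lie groups. It also holds for the identity components of $\mathrm{Diff}(M)$ and $C^\infty(M,\bH)$, with $M$ compact and $\bH$ finite-dimensional. The following is Theorem \ref{th:general} combined with Lemma \ref{le:examples}.

\begin{theoremN}\label{thn:general}
A topological group $\bG$ is a subgroup of a connected, regular, $\Ad$-uniform Lie group if and only if every identity neighborhood contains the unit ball of a continuous length function $\ell$ for which there is a locally bounded length function $w$ with
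\begin{equation}\label{eq:scale}
\lim_{h\to 1}\ \sup_{w(x)\le n}\ell(xhx^{-1})=0\qquad\text{for all }n.
\end{equation}
The Lie group can be chosen Fr\'echet if $\bG$ is metrizable. The condition holds for all SIN groups (so for all abelian groups) and for all $k_\omega$ groups.
\end{theoremN}

For two other standard types of model space, neither regularity nor uniformity need be assumed (Theorem \ref{th:df}). Recall that a group is {\it locally SIN} \cite{ros} if it has a balanced identity neighborhood, and that a {\it $k_\omega$-space} \cite[Definition 4.1]{ggh} is a Hausdorff direct limit of an increasing sequence of compact spaces.

\begin{theoremN}\label{thn:df}
\begin{enumerate}[(1)]
\item A second countable group is a subgroup of a Lie group modeled on a (DF)-space if and only if it is locally SIN.
\item A topological group is a closed subgroup of a connected Lie group modeled on a Silva space if and only if it is a $k_\omega$-space whose compact subsets are metrizable.
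\end{enumerate}
\end{theoremN}

In (2) the group structure imposes no restriction at all: only the underlying space matters. Some familiar groups are nevertheless excluded whatever the model space (Theorem \ref{th:sym}):

\begin{theoremN}
Every continuous morphism into a Lie group is trivial if its domain is $\Sym(\bN)$ with the topology of pointwise convergence, or $U(\ell^2)$ with the strong topology.
\end{theoremN}

Section \ref{se:nec} proves the necessary conditions. Its main device is to average and smooth the logarithmic derivative of a path over a locally compact subgroup, as one does for G\aa rding vectors. The embeddings are then built in two steps, each drawing on earlier ideas. Section \ref{se:units} places the unit groups of certain locally convex algebras inside Lie groups with a single chart. It uses Wagoner's infinite sum rings \cite{wag}, and a polynomial counterpart of the techniques of Klee \cite{klee} and Toru\'nczyk \cite{tor} for turning retracts of vector spaces into factors. Regularity comes from Picard series, as in \cite{gn-cia}. Section \ref{se:emb} places topological groups inside such algebras, using a mixed topology in the sense of \cite{wiw} on a weighted group algebra. The closest precedent for that step is the theorem of Pachl and Stepr\=ans \cite{ps} on the joint continuity of convolution over SIN groups.

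\section{Constraints on subgroups of Lie groups}\label{se:nec}

\begin{conventions}\label{cvs}
Topological groups are Hausdorff. To say that $\bG$ {\it is a subgroup} of $\bU$ means that it is isomorphic, as a topological group, to a subgroup with the subspace topology. No differentiability is required of the embedding. Seminorms on a given locally convex space are understood to be continuous.

Lie groups $\bU$ are as in \cite[Definition II.1.1]{neeb}, and $\fu$ denotes the Lie algebra. We often use the following consequence of continuity at $(1,0,\dots,0)$. If $f:\bU\times\fu^n\to\fu$ is continuous and multilinear in the last $n$ variables, then for each seminorm $p$ there are a seminorm $q$ and an identity neighborhood $V$ with
\begin{equation}\label{eq:multi}
p(f(x,v_1,\dots,v_n))\le q(v_1)\cdots q(v_n),\qquad x\in V.
\end{equation}

For a smooth path $\gamma$ in $\bU$ put $\delta\gamma:=\gamma^{-1}\gamma'$, so that
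\begin{equation}\label{eq:quot}
\delta(\gamma c^{-1})=\Ad_c(\delta\gamma-\delta c).
\end{equation}
Following \cite{mil}, $\bU$ is {\it regular} if its model space is complete, every $\xi\in C^\infty([0,1],\fu)$ equals $\delta\gamma$ for a (necessarily unique) path $\gamma$ starting at $1$, and $\evol\xi:=\gamma(1)$ depends smoothly on $\xi$. The path $\gamma$ is the {\it evolution} of $\xi$.

The class of (DF)-spaces contains the Hausdorff countable inductive limits of normed spaces, and is closed under completions and countable direct sums \cite[\S 29]{koe}. Its members have the {\it countable neighborhood property} \cite[\S 8.3]{pcb}: any countably many seminorms are dominated by multiples of a single one. A {\it Silva space} is an inductive limit of a sequence of Banach spaces along compact injections. It is a complete (DF)-space and a $k_\omega$-space, and each of its compact subsets is compact in one of the steps, hence metrizable \cite[\S B.13]{gn}. Countable direct sums of Silva spaces are Silva.
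\end{conventions}

\begin{definition}\label{def:bal}
A {\it length function} on a topological group $\bG$ is a map $\ell:\bG\to[0,\infty)$ with $\ell(1)=0$, $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le\ell(g)+\ell(h)$. A {\it scale} for a continuous length function $\ell$ is a length function $w$ that is bounded on some identity neighborhood and satisfies \eqref{eq:scale}. The group is {\it boundedly balanced} if every identity neighborhood contains $\{\ell<1\}$ for some continuous $\ell$ admitting a scale.
\end{definition}

Let $\bU$ be connected and regular. Write $\cC\le C^\infty([0,1],\fu)$ for the closed subspace of curves vanishing to infinite order at both endpoints. It is complete, and $\bU$ acts on it continuously through $\Ad$. For a seminorm $p$ on $\fu$ and $j\ge 0$ set
\begin{equation*}
\|\xi\|_{p,j}:=\max_{i\le j}\sup_t p(\xi^{(i)}(t)),\qquad
\nu_{p,j}(g):=\inf\{\|\xi\|_{p,j}\ |\ \xi\in\cC,\ \evol\xi=g\}.
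\end{equation*}
We call the $\nu_{p,j}$ {\it gauges}. They are finite, because any two points of $\bU$ are joined by a smooth path that is constant near its ends. Positive multiples of gauges are gauges, and any two gauges are dominated by a third.

\begin{lemma}\label{le:gauge}
\begin{enumerate}[(1)]
\item For $\nu=\nu_{p,j}$ we have $\nu(g^{-1})=\nu(g)$ and $\nu(g_1g_2g_3)\le 3^{j+1}\max_i\nu(g_i)$.
\item The sets $\{\nu<1\}$ form a fundamental system of identity neighborhoods.
\item If $p\circ\Ad_x\le q$ then $\nu_{p,j}(xgx^{-1})\le\nu_{q,j}(g)$.
\item For every seminorm $p$ there is a gauge $\nu$ such that $\nu(h)=0$ implies $p(\Ad_hv-v)=0$ for all $v\in\fu$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), reverse a path, or concatenate three paths at triple speed. Part (3) follows from $x(\evol\xi)x^{-1}=\evol(\Ad_x\xi)$.

In (2), the continuity of $\evol$ at $0$ shows that every identity neighborhood contains some $\{\nu<1\}$. Conversely, take a chart $\kappa$ with convex image and $\kappa(1)=0$, and a smooth $\chi:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. The logarithmic derivative of $t\mapsto\kappa^{-1}(\chi(t)\kappa(g))$ is smooth in $(g,t)$ and vanishes for $g=1$. It therefore tends to $0$ in $\cC$ as $g\to1$, and so does $\nu(g)$.

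For (4), choose $V$ and $q$ with $p(\Ad_x[u,v])\le q(u)q(v)$ for $x\in V$. Then choose $r\ge q$ and $j$ so that $\evol\xi\in V$ for every smooth $\xi$ with $\|\xi\|_{r,j}\le 1$. The entire evolution $\gamma$ of such a $\xi$ lies in $V$, since $\gamma(t)=\evol(t\xi(t\,\cdot))$. Integrating $(\Ad_\gamma v)'=\Ad_\gamma[\xi,v]$ gives $p(\Ad_{\gamma(1)}v-v)\le\|\xi\|_{r,j}\,q(v)$. So $\nu=\nu_{r,j}$ will do.
\end{proof}

By (1) and (2), the closure of $\{\nu\le\varepsilon\}$ lies in $\{\nu\le3^{j+1}\varepsilon\}$, and $\{\nu=0\}$ is a closed subgroup. Given a locally compact subgroup $\bG\le\bU$, call $\nu$ {\it proper} if $\bG\cap\{\nu\le1\}$ is relatively compact in $\bG$. Every gauge is dominated by a proper one. For proper $\nu$ the group $\bG\cap\{\nu=0\}$ is compact, and by compactness
\begin{equation}\label{eq:shrink}
\text{every neighborhood of $\bG\cap\{\nu=0\}$ in $\bG$ contains some $\bG\cap\{\nu\le\varepsilon\}$, $\varepsilon>0$.}
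\end{equation}

Part (3) of the lemma controls conjugation by one element $x$, at the cost of a gauge that depends on $x$. On a locally compact subgroup, a single gauge serves for all $x$.

\begin{proposition}\label{pr:smooth}
Let $\bG$ be a locally compact subgroup of a connected regular Lie group $\bU$. For every gauge $\nu$ there are a proper gauge $\nu'$ and a countable cover of $\bU$ by sets $S$ such that
\begin{equation*}
\sup_{x\in S}\nu(xhx^{-1})\longrightarrow0\qquad\text{as }\nu'(h)\to0,\quad h\in\bG.
\end{equation*}
\end{proposition}
\begin{proof}
Let $\nu=\nu_{p,j}$. Choose in turn
\begin{itemize}
\item an identity neighborhood $V$ and a seminorm $q$ with $p\circ\Ad_x\le q$ for $x\in V^2$;
\item a gauge $\nu_{r,i}$ with $\{\nu_{r,i}<1\}\subseteq V$;
\item a proper gauge $\nu'\ge\nu_{q,j}$ that satisfies Lemma \ref{le:gauge}(4) for the seminorm $r$.
\end{itemize}
Put $\bH:=\bG\cap\{\nu'=0\}$, and let $L$ be the compact closure of $\bG\cap\{\nu'\le1\}$. Fix a left Haar measure on $\bG$. Pick $\bH$-bi-invariant continuous functions $\varphi_n\ge0$ of integral $1$, supported in $\bG\cap\{\nu'\le1/n\}$; these are obtained by averaging functions of small support on both sides. The function
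\begin{equation*}
\omega_n(h):=\|\varphi_n(h^{-1}\cdot)-\varphi_n\|_{L^1}
\end{equation*}
is continuous and vanishes on $\bH$. By \eqref{eq:shrink} it tends to $0$ with $\nu'(h)$. For $m,n\ge1$ set
\begin{equation*}
T_{m,n}:=\{c\in\bU\ |\ \nu_{q,j}(hch^{-1}c^{-1})\le m\,\omega_n(h)\text{ for all }h\in L\}.
\end{equation*}
If $x\in V^2c$ with $c\in T_{m,n}$, and $h\in L$, then Lemma \ref{le:gauge} gives
\begin{equation*}
\nu(xhx^{-1})\le\nu_{q,j}(chc^{-1})\le3^{j+1}\max\big(m\,\omega_n(h),\nu'(h)\big).
\end{equation*}
It thus suffices to show that the sets $V^2T_{m,n}$ cover $\bU$. Fix $g=\evol\xi$ with $\xi\in\cC$.

{\bf (I) Averaging over $\bH$.} Let $\overline\xi:=\int_\bH\Ad_h\xi\dd h\in\cC$, with evolution $c$. By the uniqueness of evolutions, $c$ commutes with $\bH$. So \eqref{eq:quot} shows that $g\,c(1)^{-1}=\evol\zeta$ for
\begin{equation*}
\zeta=\Ad_c(\xi-\overline\xi)=\int_\bH(\id-\Ad_h)\Ad_c\xi\dd h\in\cC.
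\end{equation*}
By the choice of $\nu'$, the curve $\zeta$ lies in the closed subspace $\ker r$, and hence so do its derivatives. Therefore $\|\zeta\|_{r,i}=0$ and $g\in V\evol\overline\xi$.

{\bf (II) Smoothing over $\bG$.} The right $\bH$-invariance of $\varphi_n$ gives
\begin{equation*}
\eta_n:=\int_\bG\varphi_n(u)\Ad_u\xi\dd u=\int_\bG\varphi_n(u)\Ad_u\overline\xi\dd u.
\end{equation*}
Since $\overline\xi$ is fixed by $\bH$, \eqref{eq:shrink} implies that $\eta_n\to\overline\xi$ in $\cC$. Fix $n$ with $\evol\overline\xi\in V\evol\eta_n$, and let $c_n$ be the evolution of $\eta_n$. By \eqref{eq:quot}, the path $hc_nh^{-1}c_n^{-1}$ has logarithmic derivative
\begin{equation*}
\Ad_{c_n}(\Ad_h\eta_n-\eta_n)=\int_\bG\big(\varphi_n(h^{-1}u)-\varphi_n(u)\big)\Ad_{c_n}\Ad_u\xi\dd u.
\end{equation*}
For $h\in L$ the integrand is supported in the compact set $L^2$, on which the continuous function $u\mapsto\|\Ad_{c_n}\Ad_u\xi\|_{q,j}$ is bounded by some $m$. Hence $\evol\eta_n\in T_{m,n}$ and $g\in V^2T_{m,n}$.
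\end{proof}

We can now collect the necessary conditions in Theorems \ref{thn:lc}, \ref{thn:general} and \ref{thn:df}.

\begin{corollary}\label{cor:nec}
Let $\bG$ be a subgroup of a Lie group $\bU$.
\begin{enumerate}[(1)]
\item If $\bU$ is connected and regular and $\bG$ is locally compact, then $\bG$ has arbitrarily small compact normal subgroups $\bK$ with $\bG/\bK$ metrizable and $\sigma$-balanced.
\item If $\bU$ is connected, regular and $\Ad$-uniform, then $\bG$ is boundedly balanced.
\item If $\bU$ is modeled on a (DF)-space and $\bG$ is metrizable, then $\bG$ is locally SIN.
\item If $\bU$ is connected and modeled on a Silva space and $\bG$ is closed, then $\bG$ is $k_\omega$ and its compact subsets are metrizable.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Given an identity neighborhood in $\bG$, choose a proper gauge $\nu$ with $\bG\cap\{\nu<1\}$ inside it. That neighborhood then contains the compact normal subgroup
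\begin{equation*}
\bK:=\{h\in\bG\ |\ \nu(xhx^{-1})=0\text{ for all }x\in\bG\}.
\end{equation*}
For $\nu'$ as in Proposition \ref{pr:smooth} we have $\bG\cap\{\nu'=0\}\subseteq\bK$. By \eqref{eq:shrink}, the images of the sets $\bG\cap\{\nu'\le1/n\}$ form a fundamental system of identity neighborhoods in $\bG/\bK$, which is therefore metrizable. Now apply the proposition a second time, to $\nu'$. For each member $S$ of the resulting cover, the image of $S\cap\bG$ in $\bG/\bK$ is balanced.

(2) We may assume $\bG=\bU$. Let $\nu=\nu_{p,j}$. Apply the Birkhoff--Kakutani construction \cite[Theorem 8.2]{hr} to the neighborhoods $\{\nu<3^{-(j+1)n}\}$, $n\ge0$. It yields a continuous length function $\ell$ with $\{\ell<1\}\subseteq\{\nu<1\}$ and $\ell(h)\to0$ as $\nu(h)\to0$. Take a symmetric identity neighborhood $V$ for which every $p_n:=\sup_{x\in V^n}p\circ\Ad_x$ is a seminorm. For $x\in V^n$ we have $\nu(xhx^{-1})\le\nu_{p_n,j}(h)$, so the word length with respect to $V$ is a scale for $\ell$.

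(3) Take a chart $\kappa$ with $\kappa(1)=0$. By the countable neighborhood property there is one seminorm $p$ such that the sets $\bG\cap\{p\circ\kappa<\varepsilon\}$ form a fundamental system of identity neighborhoods in $\bG$. Apply \eqref{eq:multi} to the partial derivative of conjugation in the chart, and integrate along a segment. This gives $p(\kappa(xhx^{-1}))\le q(\kappa(h))$ for $x,h$ in some identity neighborhood $V$. So $V\cap\bG$ is balanced.

(4) The group $\bU$ is locally $k_\omega$, so it has an open $k_\omega$ subgroup \cite[\S\S 4--5]{ggh}. Being connected, it is $k_\omega$. Its compact subsets are locally metrizable, hence metrizable. Both properties pass to closed subsets.
\end{proof}

The last obstruction requires no hypothesis on the Lie group.

\begin{theorem}\label{th:sym}
Every continuous morphism from $\bS:=\Sym(\bN)$, or from the strongly topologized $U(\ell^2)$, to a Lie group $\bU$ is trivial.
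\end{theorem}
\begin{proof}
The transpositions are mutually conjugate and generate a dense subgroup of $\bS$, and some sequence of them converges to $1$. So $\bS$ has no proper open normal subgroups, and we may assume $\bU$ connected. We suppress the morphism from the notation, and let both groups act on the dual $\fu'$ by the coadjoint action. For finite $A\subset\bN$, let $\bS_A$ be the pointwise stabilizer of $A$.

{\bf (I) Every equicontinuous subset of $\fu'$ is fixed pointwise by some $\bS_A$.} Let $p$ be a seminorm and $\kappa$ a chart with $\kappa(1)=0$. Applying \eqref{eq:multi} to $\Ad$, to its partial derivative, and to $\Ad$ again, we find $V$ and $q$ with
\begin{equation*}
p\big(\Ad_x(\Ad_h-\id)\Ad_{x^{-1}}v\big)\le q(\kappa(h))\,q(v),\qquad x,h\in V.
\end{equation*}
Choose $A$ so that $\bS_A$ maps into $V$. A transposition $\tau\in\bS_A$ has $\bS_A$-conjugates tending to $1$, so $p(\Ad_\tau v-v)=0$ for all $v$. Thus $\tau$ fixes every $\lambda$ with $|\lambda|\le p$. So does $\bS_A$, because stabilizers are closed.

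The subgroups $\bS_A$ and $\bS_{A'}$ generate a dense subgroup of $\bS_{A\cap A'}$. Each $\lambda\in\fu'$ therefore has a smallest finite set $A=:\supp\lambda$ such that $\bS_A$ fixes $\lambda$. Note that $\supp(s\lambda)=s\supp\lambda$ for $s\in\bS$.

{\bf (II) Supports are locally constant along $\bU$-orbits.} Fix $\lambda$. By \eqref{eq:multi} and (I), there is a finite $A$ with $\supp(x\lambda)\subseteq A$ for all $x\in\bU$ near $1$. Let $k\in A$ and $m\notin A$, and put $\tau:=(k\ m)$. For $x$ near $1$, we have $k\in\supp(x\lambda)$ exactly when $\tau x\lambda\ne x\lambda$. This is an open condition on $x$, so it holds near $1$ if $k\in\supp\lambda$.

If instead $k\notin\supp\lambda$, then $\tau\lambda=\lambda$. Hence $\tau x\lambda=(\tau x\tau^{-1})\lambda$ has support in $A$ for $x$ near $1$. That support omits $m$, so $k\notin\supp(x\lambda)$.

{\bf (III) Conclusion.} By connectedness, supports are constant along $\bU$-orbits. They are thus finite $\bS$-invariant sets, and so empty. It follows that $\bS$ acts trivially on $\fu$, and its image is central in $\bU$ \cite[\S II.4]{neeb}. All transpositions then have the same image, which must be $1$ by continuity. This settles the case of $\bS$.

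Finally, $\bS$ maps continuously into $U(\ell^2)$ by permuting a basis. The kernel of a morphism $U(\ell^2)\to\bU$ thus contains one reflection, hence all of them, and they generate a strongly dense subgroup.
\end{proof}

\section{Units of sum algebras and Lie groups with one chart}\label{se:units}

The unit group of a locally convex algebra is usually not open, and need not be a manifold. For the algebras below it becomes one after it is stabilized and multiplied by a vector group.

\begin{definition}\label{def:sum}
A {\it sum algebra} (cf.\ \cite{wag}) is a unital complex algebra $B$ with elements $s_0,s_1,t_0,t_1$ and a unital algebra endomorphism $\sigma$ such that
\begin{equation*}
t_is_j=\delta_{ij},\qquad s_0t_0+s_1t_1=1,\qquad\sigma(b)=s_0bt_0+s_1\sigma(b)t_1.
\end{equation*}
It is {\it admissible} if it is also a complete Hausdorff locally convex space, and for every seminorm $p$ there are a seminorm $q$ and constants $M_n$, $M_n'$ with
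\begin{equation}\label{eq:adm}
p(b_1\cdots b_n)\le M_n\,q(b_1)\cdots q(b_n),\qquad p\circ\sigma^n\le M_n'\,q,\qquad n\ge1.
\end{equation}
It is {\it strongly admissible} if one can always take $M_n=(n!)^{3/4}$. The unit group $B^\times$ is topologized through $b\mapsto(b,b^{-1})\in B\times B$.
\end{definition}

\begin{theorem}\label{th:units}
Let $B$ be admissible. Then $B^\times$ is a closed subgroup of an $\Ad$-uniform complex Lie group whose underlying manifold is a complete locally convex space $X$. That Lie group is regular if $B$ is strongly admissible.

If $B$ is Fr\'echet (and separable), $X$ can be chosen likewise. If $B$ is a (DF)-space, $X$ can be chosen to be a countable direct sum of copies of $B$.
\end{theorem}

The proof needs some preparation. The first lemma combines Whitehead's lemma with the Eilenberg swindle.

\begin{lemma}\label{le:white}
For every sum algebra $R$ there is a map $\rho:R\times R\to GL_4(R)$ with
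\begin{equation*}
\rho(g,g^{-1})=\diag(g,1,1,1),\qquad g\in R^\times.
\end{equation*}
The entries of $\rho(a,b)^{\pm1}$ are non-commutative polynomials, independent of $R$, in $\sigma(a)$, $\sigma(b)$ and the $s_i$, $t_i$.
\end{lemma}
\begin{proof}
In terms of elementary matrices, put
\begin{equation*}
W_{ij}(a,b):=e_{ij}(a)e_{ji}(-b)e_{ij}(a)\cdot e_{ij}(-1)e_{ji}(1)e_{ij}(-1).
\end{equation*}
Then $W_{ij}(g,g^{-1})$ is diagonal, with $g$ in position $i$, $g^{-1}$ in position $j$, and $1$ elsewhere. The matrices
\begin{equation*}
u=\begin{pmatrix}s_0&s_1&0&0\\0&0&t_0&0\\0&0&t_1&0\\0&0&0&1\end{pmatrix},\qquad
u^{-1}=\begin{pmatrix}t_0&0&0&0\\t_1&0&0&0\\0&s_0&s_1&0\\0&0&0&1\end{pmatrix}
\end{equation*}
satisfy $u\diag(g,\sigma g,1,d)u^{-1}=\diag(\sigma g,1,1,d)$. So we can take
\begin{equation*}
\rho(a,b):=u^{-1}W_{14}(\sigma a,\sigma b)\,u\,W_{24}(\sigma b,\sigma a).\qedhere
\end{equation*}
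\end{proof}

For $n\ge0$ let $J_n:=M_{4^n}(B)$, nested as upper left corners. Put $J:=\bigcup_nJ_n$, and let $\pi_n:J\to J_n$ be the truncation. Writing $1$ for the infinite identity matrix, set
\begin{equation*}
\Gamma_n:=(1+J_n)^\times\cong GL_{4^n}(B),\qquad\Gamma:=\bigcup_n\Gamma_n,\qquad F:=\bigoplus_{n\ge1}(J_n\times J_n).
\end{equation*}
Each $J_n$ is a sum algebra with its own unit $1_n$, with $\sigma$ applied entrywise and the $s_i$, $t_i$ placed diagonally. Identify $GL_4(J_n)$ with $\Gamma_{n+1}$ and put $r_n(a,b):=\rho(1_n+a,1_n+b)$. Then
\begin{equation}\label{eq:rn}
r_n:J_n\times J_n\to\Gamma_{n+1},\qquad r_n(g-1,g^{-1}-1)=g\quad\text{for }g\in\Gamma_n.
\end{equation}

Both $J$ and $F$ are countable direct sums of copies of $B$. Call a map between two such sums {\it stepwise polynomial} if its restriction to each finite partial sum has only finitely many non-zero components, each a non-commutative polynomial with coefficients in $B$ in the coordinates and their images under powers of $\sigma$.

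\begin{proposition}\label{pr:bij}
There are stepwise polynomial maps
\begin{equation*}
F\xrightarrow{\quad\Theta\quad}J\times J\times F\xrightarrow{\quad\Psi\quad}F
\end{equation*}
with $\Psi\Theta=\id$ and $\Theta(F)=\{(g-1,g^{-1}-1,e)\ |\ g\in\Gamma,\ e\in F\}$.
\end{proposition}
\begin{proof}
{\bf (I) A bijection $\Gamma\times F\cong F$.} Let $a,b\in1+J$ and $e=(e_n)\in F$. Starting from $a_0=a$ and $b_0=b$, define $y_n=y_n(a,b,e)\in J_n\times J_n$ by
\begin{equation}\label{eq:rec}
y_n=e_n+\big(\pi_n(a_{n-1}-1),\pi_n(b_{n-1}-1)\big),\qquad a_n=r_n(y_n)^{-1}a_{n-1},\qquad b_n=b_{n-1}r_n(y_n).
\end{equation}
Suppose that $(a,b)=(g,g^{-1})$ with $g\in\Gamma_m$, $m\ge1$, and that $e_n=0$ for $n\ge m$. Then $b_n=a_n^{-1}$ for all $n$, and $a_{m-1}\in\Gamma_m$. By \eqref{eq:rn} we get $r_m(y_m)=a_{m-1}$. Since $r_n(0)=1$, it follows that
\begin{equation}\label{eq:stop}
a_n=1\text{ for }n\ge m,\qquad y_n=0\text{ for }n>m.
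\end{equation}
So $(g,e)\mapsto(y_n)$ maps $\Gamma\times F$ to $F$. It is bijective, because \eqref{eq:rec} can be run backwards: $y\in F$ determines
\begin{equation*}
a_{n-1}=r_n(y_n)r_{n+1}(y_{n+1})\cdots,
\end{equation*}
hence $g=a_0$, and then a finitely supported $e$ through the first equation of \eqref{eq:rec}. These formulas show that $\Theta(y):=(g-1,g^{-1}-1,e)$ is stepwise polynomial.

{\bf (II) Extending the inverse of $\Theta$.} When $b\ne a^{-1}$ the recursion need not stop, so we first correct the pair $(a,b)$. Apply Lemma \ref{le:white} to the sum algebra $B\cdot1+J$. The matrices
\begin{equation*}
\rho(a,b)-\diag(a,1,1,1)\qquad\text{and}\qquad\rho(a,b)^{-1}-\diag(b,1,1,1)
\end{equation*}
have entries in $J$, because $a\equiv b\equiv1$ modulo that $\sigma$-invariant ideal. Apply $\pi_n$ to their entries to obtain two elements of $M_4(J_n)=J_{n+1}$. Add these to $a$ and $b$ respectively, and call the resulting pair $T_n(a,b)$. Then
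\begin{itemize}
\item $T_n(g,g^{-1})=(g,g^{-1})$ for every $g\in\Gamma$;
\item for arbitrary $a,b\in1+J_n$ we have $T_n(a,b)=(g,g^{-1})$ with $g=r_n(a-1,b-1)\in\Gamma_{n+1}$.
\end{itemize}
Define the $n$th component of $\Psi(a-1,b-1,e)$ to be $y_1(a,b,e)$ for $n=1$, and $y_n(T_{n-2}(a,b),e)$ for $n\ge2$. The first property gives $\Psi\Theta=\id$. Now let $a,b\in1+J_m$ and $e_n=0$ for $n>m$. The second property and \eqref{eq:stop} show that the components with $n\ge m+2$ vanish. So $\Psi$ is stepwise polynomial.
\end{proof}

For a seminorm $p$ on $B$ and a {\it weight} $c=(c_i)$ with $c_i\ge1$, write $p_c(x):=\sum_ic_i\,p(x_i)$ on a direct sum of copies of $B$.

\begin{lemma}\label{le:lip}
Let $B$ be admissible and $f$ stepwise polynomial. For every $p_c$ there is a $q_d$ such that $f$ is Lipschitz from $q_d$ to $p_c$ on every $q_d$-ball.
\end{lemma}
\begin{proof}
Two applications of \eqref{eq:adm} give one seminorm $q$ such that every polynomial in the $\sigma^k(x_i)$ is Lipschitz from $q$ to $p$ on $q$-bounded sets. Enumerate the coordinates of the domain. Let $d_n\ge1$ be a Lipschitz constant for $f$, from $\sum_iq(x_i)$ to $p_c$, on the set of $x$ supported in $\{1,\dots,n\}$ with all $q(x_i)\le n$.

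Suppose $q_d(x)\le R$ for an integer $R\ge1$, so that all $q(x_i)\le R$. Restore the first $R$ coordinates of $x$ at once, and the others one at a time. This gives
\begin{equation*}
p_c(f(x)-f(0))\le d_RR+\sum_{n>R}d_n\,q(x_n)\le(d_R+1)R.
\end{equation*}
So $f$ is bounded on balls. It is polynomial on complex lines, so the Cauchy estimates make it Lipschitz on balls.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:units}]
{\bf (I) Topologies.} Equip $F$ and $J$ with the seminorms $p_c$, where $p$ ranges over the seminorms of $B$ and $c$ over directed families of weights. On $J$ we use only weights of the product form $c_{ij}=c_ic_j$ with $c_i\ge1$. These are cofinal among all weights. We require that whenever $p_c$ is continuous, so are the $q_d$ which Lemma \ref{le:lip} provides for $\Theta$ and $\Psi$.

In general we take all weights. If $B$ is a (DF)-space, the countable neighborhood property shows that $F$ then has its direct sum topology, which is complete. If $B$ is Fr\'echet we may instead start with the constant weights and add, in countably many rounds, the weights required for a countable fundamental system of seminorms. This makes $F$ metrizable, and separable if $B$ is.

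Let $X$ and $\widehat J$ be the completions of $F$ and $J$. By Lemma \ref{le:lip}, $\Theta$ and $\Psi$ extend to continuous maps between $X$ and $\widehat J\times\widehat J\times X$, still satisfying $\Psi\Theta=\id$. On each complex line the extensions are locally uniform limits of polynomials. Being continuous and holomorphic on lines, they are holomorphic \cite{bs}.

For a product weight $c$, and $p,q$ as in \eqref{eq:adm}, expanding a matrix product gives
\begin{equation}\label{eq:matrix}
p_c(a_1\cdots a_n)\le M_n\,q_c(a_1)\cdots q_c(a_n).
\end{equation}
So $\widehat J$ is a topological algebra satisfying the same estimates. The $\pi_n$ extend to an equicontinuous sequence of projections onto the complete subalgebras $J_n$. They converge to the identity uniformly on compact sets.

{\bf (II) The group.} Define operations on $\widehat J\times\widehat J\times X$ by
\begin{equation*}
(a,b,e)(a',b',e'):=(a+a'+aa',\ b+b'+b'b,\ e+e'),\qquad(a,b,e)^*:=(b,a,-e),
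\end{equation*}
and on $X$ by $yy':=\Psi(\Theta(y)\Theta(y'))$ and $y^{-1}:=\Psi(\Theta(y)^*)$. These are holomorphic. On the dense subspace $F$ they are the group operations of $\Gamma\times F$, transported by Proposition \ref{pr:bij}. So they make $X$ into a complex Lie group $\bU$. By density again,
\begin{equation*}
\Theta(y)=\big(\alpha(y)-1,\ \alpha(y)^{-1}-1,\ \epsilon(y)\big)
\end{equation*}
for homomorphisms $\alpha:\bU\to(1+\widehat J)^\times$ and $\epsilon:\bU\to(X,+)$.

Because $\Psi\Theta=\id$, the map $\Theta$ is a closed embedding, and $(d\alpha,d\epsilon):\fu\to\widehat J\times X$ is a linear topological embedding. In particular $\Theta^{-1}(J_0\times J_0\times\{0\})$ is a closed subgroup isomorphic to $B^\times$.

Under $(d\alpha,d\epsilon)$, the operator $\Ad_y$ becomes $(\beta,\eta)\mapsto(\alpha(y)\beta\alpha(y)^{-1},\eta)$. Given $p_c$, let $V$ be the set of $y$ with $q_c(\alpha(y)^{\pm1}-1)<1$. For $y\in V^n$, \eqref{eq:matrix} bounds $p_c(\alpha(y)\beta\alpha(y)^{-1})$ by $q_c(\beta)$ times a constant independent of $y$. So $\bU$ is $\Ad$-uniform.

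{\bf (III) Regularity.} Assume $B$ strongly admissible. For a smooth curve $\xi$ in $\fu$ put $\beta:=d\alpha\circ\xi$ and $\eta:=d\epsilon\circ\xi$. Integrating over $0\le t_1\le\dots\le t_n\le t$, set
\begin{equation*}
P(t):=1+\sum_{n\ge1}\int\beta(t_1)\cdots\beta(t_n),\qquad Q(t):=1+\sum_{n\ge1}(-1)^n\int\beta(t_n)\cdots\beta(t_1).
\end{equation*}
By \eqref{eq:matrix}, the $n$th terms have $p_c$-seminorm at most $(n!)^{-1/4}\sup_tq_c(\beta(t))^n$. So the series converge and depend holomorphically on $\beta$, and $P'=P\beta$, $Q'=-\beta Q$. We have $PQ=1$ because $(PQ)'=0$. We also have $QP=1$: its parts $z_n$ of degree $n\ge1$ in $\beta$ satisfy $z_n'=[z_{n-1},\beta]$ and $z_n(0)=0$, with $z_0=1$, so they all vanish.

Replacing $\beta$ by $\pi_n\beta$ exhibits $(P(t),Q(t))$ as a limit of pairs $(g_n,g_n^{-1})$ with $g_n\in\Gamma_n$. Therefore the smooth curve $\big(P(t)-1,Q(t)-1,\int_0^t\eta\big)$ lies in the closed set $\Theta(\bU)$. Its image $\gamma$ under $\Psi$ is a smooth path starting at $1$, with $d\alpha(\delta\gamma)=\beta$ and $d\epsilon(\delta\gamma)=\eta$. Thus $\delta\gamma=\xi$, and $\gamma(1)$ is a holomorphic function of $\xi$.
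\end{proof}

\section{Group algebras and embedding theorems}\label{se:emb}

We use one fixed sum algebra of coefficients. On $\ell^2(\bZ_{\ge0})$ let $s_0$ and $s_1$ be the isometries induced by $m\mapsto2m$ and $m\mapsto2m+1$. Put $t_i:=s_i^*$ and $\sigma(c):=\sum_{n\ge0}s_1^ns_0\,c\,t_0t_1^n$, a strongly convergent sum. The ranges of the $s_1^ns_0$ form an orthogonal decomposition of the space, so $\sigma$ is an isometric unital endomorphism. Let $C$ be the smallest $\sigma$-invariant algebra containing the $s_i$ and $t_i$. It is a separable normed sum algebra.

For a topological group $\bG$, the group algebra $C[\bG]$ is a sum algebra, with $\sigma$ acting on coefficients. Given a continuous length function $\ell$ with scale $w$, define for $a=\sum_ga_g\,g$
\begin{equation*}
\|a\|:=\sum_ge^{w(g)}\|a_g\|_C,\qquad|a|:=\sup_{x,f}\ e^{-w(x)}\Big\|\sum_gf(xg)\,a_g\Big\|_C.
\end{equation*}
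Here $x$ ranges over $\bG$, and $f$ over the functions $\bG\to[-1,1]$ with $|f(g)-f(g')|\le\ell(gg'^{-1})$. This class of functions is invariant under right translations, and $w$ is subadditive. Hence
\begin{equation}\label{eq:ideal}
|a|\le\|a\|,\qquad\|ab\|\le\|a\|\,\|b\|,\qquad|ab|\le\min\big(|a|\,\|b\|,\ \|a\|\,|b|\big).
\end{equation}
Both seminorms are preserved by $\sigma$. Moreover
\begin{equation}\label{eq:two}
\min(1,\ell(h))\le|h-1|\le\sup_x\ e^{-w(x)}\min\big(2,\ell(xhx^{-1})\big),
\end{equation}
where the lower bound comes from $x=1$ and $f=\min(1,\ell)$. By \eqref{eq:scale}, the upper bound tends to $0$ as $h\to1$.

Call a seminorm $p$ on the vector space $C[\bG]$ {\it mixed} for $(\ell,w)$ if
\begin{equation*}
\theta_p(\varepsilon):=\sup\{p(a)\ |\ \|a\|\le1,\ |a|\le\varepsilon\}\longrightarrow0\qquad\text{as }\varepsilon\to0.
\end{equation*}
For instance, $|\cdot|$ is mixed. A mixed $p$ is dominated by a multiple of $\|\cdot\|$. It also makes $\bG\to(C[\bG],p)$ continuous, because as $h\to1$ the norm $\|hg-g\|$ stays bounded while $|hg-g|\to0$.

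\begin{lemma}\label{le:mixed}
For every mixed $p$ there is a mixed $q$ such that
\begin{equation}\label{eq:sqrt}
p\big(\sigma^{k_1}(a_1)\cdots\sigma^{k_n}(a_n)\big)\le\sqrt{n!}\ q(a_1)\cdots q(a_n)\qquad\text{for all }n\ge1,\ k_i\ge0.
\end{equation}
\end{lemma}
\begin{proof}
Choose $\varepsilon_m>0$ with $\theta_p(\varepsilon_m)\le e^{-m^2/2}$. Let $q$ be the Minkowski functional of the convex hull of the absorbing, $\sigma$-invariant set
\begin{equation*}
D:=\bigcup_{m\ge1}m\cdot\{a\ |\ \|a\|\le1,\ |a|\le\varepsilon_m\}.
\end{equation*}
It is mixed, since $\theta_q(\varepsilon_m)\le1/m$. Consider a product of $n$ elements of $D$, and let $m$ be the largest index involved. By \eqref{eq:ideal}, the value of $p$ on that product is at most $m^n\theta_p(\varepsilon_m)\le m^ne^{-m^2/2}$. This is at most $\sqrt{n!}$, because $m^{2n}/n!\le e^{m^2}$. Multilinearity now gives \eqref{eq:sqrt}.
\end{proof}

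Starting from $p_0:=|\cdot|$ and iterating the lemma, we attach to each pair $(\ell,w)$ a sequence $p_0\le p_1\le\cdots$ of mixed seminorms. For a family $\Lambda$ of pairs, let $B_\Lambda$ be the Hausdorff completion of $C[\bG]$ for all of the seminorms so obtained. By \eqref{eq:sqrt} it is a strongly admissible sum algebra, and the morphism $\bG\to B_\Lambda^\times$ is continuous. By \eqref{eq:two}, that morphism is a topological embedding whenever the length functions in $\Lambda$ define the topology of $\bG$. The algebra is Fr\'echet if $\Lambda$ is countable, and separable if $\bG$ is.

\begin{theorem}\label{th:general}
The following conditions on a topological group $\bG$ are equivalent.
\begin{enumerate}[(a)]
\item $\bG$ is a subgroup of a connected, regular, $\Ad$-uniform Lie group.
\item $\bG$ is boundedly balanced.
\item $\bG$ is a subgroup of the unit group of a strongly admissible sum algebra.
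\item $\bG$ is a subgroup of a regular, $\Ad$-uniform complex Lie group biholomorphic to a complete locally convex space.
\end{enumerate}
The space in (d) can be chosen Fr\'echet if $\bG$ is metrizable, and separable Fr\'echet if $\bG$ is second countable. The subgroup is closed if $\bG$ is complete in its two-sided uniformity, e.g.\ locally compact or Polish.
\end{theorem}
\begin{proof}
{\bf (a) $\Rightarrow$ (b)} is Corollary \ref{cor:nec}(2). For {\bf (b) $\Rightarrow$ (c)} use $B_\Lambda$, with $\Lambda$ defining the topology, and countable if $\bG$ is metrizable. {\bf (c) $\Rightarrow$ (d)} and the refinements concerning the model space follow from Theorem \ref{th:units}, and {\bf (d) $\Rightarrow$ (a)} is clear. Complete subgroups are always closed.
\end{proof}

\begin{lemma}\label{le:examples}
Subgroups and products of boundedly balanced groups are boundedly balanced. Moreover, every continuous length function on $\bG$ has a scale, so that $\bG$ is boundedly balanced, if
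\begin{enumerate}[(1)]
\item $\bG$ is locally SIN and $\sigma$-balanced, or
\item $\bG$ is a $k_\omega$-space.
\end{enumerate}
Case (1) covers SIN groups, separable locally SIN groups, and $\sigma$-balanced locally compact groups.
\end{lemma}
\begin{proof}
The first assertion follows by restricting, pulling back and adding pairs $(\ell,w)$. For the rest, let $S_1\subseteq S_2\subseteq\cdots$ be symmetric identity neighborhoods covering $\bG$. Then
\begin{equation*}
w(g):=\min\{m_1+\dots+m_k\ |\ k\ge0,\ g\in S_{m_1}\cdots S_{m_k}\}
\end{equation*}
is a locally bounded length function with $\{w\le m\}\subseteq S_m^m$. So it suffices to arrange that $\ell(xhx^{-1})\to0$ as $h\to1$, uniformly in $x\in S_m^m$.

(1) Finite unions and products of balanced sets are balanced. Cover $\bG$ by an increasing sequence of balanced identity neighborhoods $A_m$, and take $S_m:=A_m\cap A_m^{-1}$.

(2) Write $\bG=\varinjlim K_n$ for symmetric compact sets with $1\in K_n$ and $K_n^2\subseteq K_{n+1}$. By compactness there are open sets $W_n\ni1$ with
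\begin{equation*}
(K_nW_n)^n\subseteq\{\ell<1/n\}\cdot K_n^n.
\end{equation*}
The set $V:=\bigcap_nK_nW_n$ is open, since on each $K_m$ the intersection is a finite one. Put $S_m:=K_m\cup(V\cap V^{-1})$. For $n\ge m$ we have $S_m\subseteq K_nW_n$, so
\begin{equation*}
\sup_{x\in S_m^m}\ell(xhx^{-1})\le\frac2n+\sup_{y\in K_n^n}\ell(yhy^{-1}).
\end{equation*}
Now let $h\to1$, and then $n\to\infty$.
\end{proof}

For locally compact groups the uniformity hypothesis can be dropped.

\begin{theorem}\label{th:lc}
The following conditions on a locally compact group $\bG$ are equivalent.
\begin{enumerate}[(a)]
\item $\bG$ is a subgroup of a connected regular Lie group.
\item Every identity neighborhood contains a compact normal $\bK\trianglelefteq\bG$ with $\bG/\bK$ metrizable and $\sigma$-balanced.
\item The same holds without the metrizability requirement.
\item $\bG$ is boundedly balanced.
\item $\bG$ is a closed subgroup of a regular complex Lie group biholomorphic to a complete locally convex space.
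\end{enumerate}
They hold whenever $\bG$ is $\sigma$-compact. The space in (e) can be chosen Fr\'echet if $\bG$ is metrizable, and separable Fr\'echet if $\bG$ is second countable.
\end{theorem}
\begin{proof}
{\bf (a) $\Rightarrow$ (b)} is Corollary \ref{cor:nec}(1), and {\bf (b) $\Rightarrow$ (c)} is formal. For {\bf (c) $\Rightarrow$ (d)}, embed $\bG$ topologically in the product of the quotients $\bG/\bK$ and apply Lemma \ref{le:examples}. Theorem \ref{th:general} gives {\bf (d) $\Rightarrow$ (e)} together with the refinements, and {\bf (e) $\Rightarrow$ (a)} is clear. A $\sigma$-compact group satisfies (c) with $\bK$ trivial.
\end{proof}

\begin{example}\label{ex:none}
The following is an uncountable variant of a known construction of topologically simple groups (cf.\ \cite{wil}). Let $I$ be uncountable. Let $\bG\le\Sym(I\times\bZ/2)$ be generated by the finitary permutations and by $(\bZ/2)^I$, acting by translation on the fibers. Each finitary permutation centralizes an open subgroup of $(\bZ/2)^I$, so $\bG$ has a group topology in which $(\bZ/2)^I$ is compact and open.

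Every non-trivial normal subgroup meets the finitary alternating group non-trivially, as one sees by taking a commutator with a $3$-cycle. That group is simple, and it is dense in $\bG$. So $\bG$ is topologically simple. It is neither compact nor metrizable, so it fails condition (b). An embedding into a Lie group would land in the identity component, since $\bG$ has no proper open normal subgroups. Thus $\bG$ is a subgroup of no regular Lie group.
\end{example}

\begin{example}
Metrizability alone does not suffice in Theorem \ref{th:lc}(b). Take $\bG=(\bZ/2)^\bN\rtimes\Sym(\bN)$, with the second factor discrete. A normal subgroup contained in $\{k\in(\bZ/2)^\bN\ |\ k_1=0\}$ is trivial, so (b) would force $\bG$ to be $\sigma$-balanced. As $s$ ranges over the image in $\Sym(\bN)$ of a balanced set, $s^{-1}(n)$ takes finitely many values for each $n$. That image is therefore nowhere dense for the topology of pointwise convergence, and by Baire's theorem $\bG$ is not $\sigma$-balanced.
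\end{example}

To reach (DF) and Silva model spaces we pass to subalgebras of $B_\Lambda$ with finer topologies. For a bounded disk (absolutely convex set) $D$ in a locally convex space $B$, write $B[D]$ for its span, normed by the Minkowski functional of $D$.

\begin{lemma}\label{le:ind}
Let $D_1\subseteq D_2\subseteq\cdots$ be bounded disks in an admissible sum algebra $B$, with $1,s_i,t_i\in D_1$ and $D_k^2\cup\sigma(D_k)\subseteq D_{k+1}$. The completion $B'$ of $\varinjlim B[D_k]$ is an admissible sum algebra and a (DF)-space. It is strongly admissible if $D_k^n\subseteq(n!)^{3/4}D_{k+1}$ for all $k,n\ge1$.
\end{lemma}
\begin{proof}
The inductive limit injects continuously into $B$, so it is a Hausdorff (DF)-space. The map $\sigma$ is continuous on it, and the countable neighborhood property gives the second estimate in \eqref{eq:adm}.

For a seminorm $p$ on the limit, put $m_{k,n}:=\sup p(D_k^n)<\infty$. Let $q$ be the Minkowski functional of the convex hull of $\bigcup_k\varepsilon_kD_k$, where $0<\varepsilon_k\le1$. Considering the largest index in a product shows that the first estimate holds with $M_n=\sup_k\varepsilon_km_{k,n}$. This is finite if $\varepsilon_km_{k,n}\le1$ for all $n\le k$. Under the additional hypothesis, choosing $\varepsilon_km_{k+1,1}\le1$ gives $M_n\le(n!)^{3/4}$. The operations and estimates extend to the completion.
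\end{proof}

\begin{theorem}\label{th:df}
\begin{enumerate}[(1)]
\item A second countable group is a subgroup of a Lie group modeled on a (DF)-space if and only if it is locally SIN. The Lie group can then be chosen complex, regular, and biholomorphic to a complete (DF)-space.
\item A topological group is a closed subgroup of a connected Lie group modeled on a Silva space if and only if it is $k_\omega$ and its compact subsets are metrizable. The Lie group can then be chosen complex and biholomorphic to a Silva space.
\end{enumerate}
\end{theorem}
\begin{proof}
Necessity was proved in Corollary \ref{cor:nec}. For sufficiency, by Theorem \ref{th:units}, it is enough to embed the group $\bG$ in the units of a suitable algebra $B'$.

(1) Take a length function $\ell$ defining the topology. It has a scale $w$ by Lemma \ref{le:examples}. Let $B$ be the Fr\'echet algebra attached to this one pair, with seminorms $p_j$. The seminorm $p:=\sum_j2^{-j}p_j/\theta_{p_j}(1)$ is again mixed. Let $D_1$ be the image in $B$ of a $p$-ball containing $1$ and the $s_i$, $t_i$. It is bounded, and $\bG\to B[D_1]$ is continuous. Inductively, let $D_{k+1}$ be the absolutely convex hull of
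\begin{equation*}
\sigma(D_k)\cup D_k^2\cup\bigcup_{n\ge1}(n!)^{-3/4}D_k^n,
\end{equation*}
which is bounded by \eqref{eq:sqrt}. The maps $\bG\to\varinjlim B[D_k]\to B$ are continuous and their composite is an embedding, so the first is an embedding. Thus $\bG$ is a subgroup of $B'^\times$ for the strongly admissible (DF)-algebra $B'$ of Lemma \ref{le:ind}.

(2) Write $\bG=\varinjlim K_n$ as in the proof of Lemma \ref{le:examples}. The set $\bG\setminus\{1\}$ is a countable union of separable metrizable spaces, so it is Lindel\"of. Hence $\{1\}$ is a countable intersection of identity neighborhoods, and \cite[Theorem 8.2]{hr} provides a continuous length function $\ell$ vanishing only at $1$. Choose a scale for $\ell$, and let $B$ be the Fr\'echet algebra attached to this pair. The map $\bG\to B$ is continuous and injective.

Let $E_n\le B$ be the closed span of $C\cdot K_n$. Then $E_n^2\subseteq E_{n+1}$ and $\sigma(E_n)\subseteq E_n$. We also have
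\begin{equation}\label{eq:proper}
\bG\cap E_n=K_n.
\end{equation}
Indeed, put $f(x):=\min(1,\min_{k\in K_n}\ell(xk^{-1}))$. If $g\notin K_n$, then $|g-a|\ge f(g)>0$ for every $a$ in the span of $C\cdot K_n$.

A compact subset $Q$ of a Fr\'echet space $E$ lies in a compact disk $D$ such that $Q$ is compact in $E[D]$. (Place $Q$ in the closed absolutely convex hull of a null sequence, and rescale the sequence by factors tending slowly to infinity.) Begin with a compact disk $D_1\subset E_1$ containing $K_1$ and the $s_i$, $t_i$. Obtain $D_{k+1}\subset E_{k+1}$ by applying this observation to
\begin{equation*}
Q=D_k\cup D_k^2\cup\sigma(D_k)\cup K_{k+1}.
\end{equation*}
Then $B':=\varinjlim B[D_k]$ is a Silva space, and is admissible by Lemma \ref{le:ind}.

Each $K_k$ is compact in $B'$, so $B'$ and $B$ induce the same topology on it. The injection $\bG\to B'$ is therefore continuous. It is proper by \eqref{eq:proper}, because every compact subset of $B'$ lies in some $E_k$. A proper continuous injection into a $k_\omega$-space is a closed embedding, so $\bG$ is a closed subgroup of $B'^\times$.
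\end{proof}

\begin{remarks}
\begin{enumerate}[(1),wide=0pt]
\item Theorem \ref{th:general} makes every abelian Polish group a closed subgroup of a regular Fr\'echet--Lie group. This includes the spaces $L^p$, $0<p<1$, which are not locally convex. Theorem \ref{th:df}(2) applies to free topological groups on compact metric spaces. Regularity is not asserted in that statement.

\item $\Ad$-uniformity is not automatic for connected regular Lie groups. Let $\bH$ be the Heisenberg group, and consider $C^\infty(\bR,\bH)\rtimes\bR$ with the translation action. An identity neighborhood $V$ contains all small translations, and all maps supported outside some compact interval. So some $V^n$ contains maps with arbitrary value at $0$, and uniformity fails for the seminorm given by evaluation at $0$. Theorem \ref{th:lc} shows that such groups have no additional locally compact subgroups. We do not know an intrinsic description of all of their topological subgroups.
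\end{enumerate}
\end{remarks}

\begin{thebibliography}{99}

\bibitem{bs} J.~Bochnak and J.~Siciak. Analytic functions in topological vector spaces. {\it Studia Math.} 39 (1971), 77--112.

\bibitem{chi} A.~Chirvasitu. Factorization and boundedness for representations of locally compact groups on topological vector spaces. arXiv preprint, December 2023.

\bibitem{ggh} H.~Gl\"ockner, R.~Gramlich and T.~Hartnick. Final group topologies, Kac--Moody groups and Pontryagin duality. {\it Israel J. Math.} 177 (2010), 49--101.

\bibitem{gn-cia} H.~Gl\"ockner and K.-H. Neeb. When unit groups of continuous inverse algebras are regular Lie groups. {\it Studia Math.} 211 (2012), 95--109.

\bibitem{gn} H.~Gl\"ockner and K.-H. Neeb. {\it Infinite-dimensional Lie groups}. arXiv:2602.12362, 2026.

\bibitem{hs} Z.~Han and F.~Saluta. Completeness of the model space does not force regularity for infinite-dimensional Lie groups. arXiv:2607.28557, 2026.

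\bibitem{hr} E.~Hewitt and K.~A. Ross. {\it Abstract harmonic analysis I}. Second edition, Springer, 1979.

\bibitem{hn} K.~H. Hofmann and K.-H. Neeb. Pro-Lie groups which are infinite-dimensional Lie groups. {\it Math. Proc. Cambridge Philos. Soc.} 146 (2009), 351--378.

\bibitem{klee} V.~Klee. Some topological properties of convex sets. {\it Trans. Amer. Math. Soc.} 78 (1955), 30--45.

\bibitem{koe} G.~K\"othe. {\it Topological vector spaces I}. Springer, 1969.

\bibitem{mil} J.~Milnor. Remarks on infinite-dimensional Lie groups. In {\it Relativity, groups and topology II (Les Houches, 1983)}, North-Holland, 1984, 1007--1057.

\bibitem{neeb} K.-H. Neeb. Towards a Lie theory of locally convex groups. {\it Japan. J. Math.} 1 (2006), 291--468.

\bibitem{ps} J.~Pachl and J.~Stepr\=ans. Continuity of convolution and SIN groups. {\it Canad. Math. Bull.} 60 (2017), 845--854.

\bibitem{pcb} P.~P\'erez Carreras and J.~Bonet. {\it Barrelled locally convex spaces}. North-Holland, 1987.

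\bibitem{ros} C.~Rosendal. Lipschitz structure and minimal metrics on topological groups. {\it Ark. Mat.} 56 (2018), 185--206.

\bibitem{sht} A.~I. Shtern. Norm continuous representations of locally compact groups. {\it Russ. J. Math. Phys.} 15 (2008), 552--553.

\bibitem{tor} H.~Toru\'nczyk. Absolute retracts as factors of normed linear spaces. {\it Fund. Math.} 86 (1974), 53--67.

\bibitem{wag} J.~B. Wagoner. Delooping classifying spaces in algebraic $K$-theory. {\it Topology} 11 (1972), 349--370.

\bibitem{wil} G.~A. Willis. Compact open subgroups in simple totally disconnected groups. {\it J. Algebra} 312 (2007), 405--417.

\bibitem{wiw} A.~Wiweger. Linear spaces with mixed topology. {\it Studia Math.} 20 (1961), 47--68.

\end{thebibliography}

\end{document}
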